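\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ar}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hin}{h^{\rm in}}
\newcommand{\hout}{h^{\rm out}}

\title{\large\bf\boldmath Non-negative $N$-weighted Ricci curvature with $\eps$-range and\\
the substatic isoperimetric inequality in all dimensions}
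\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp isoperimetric inequality with a horizon term under non-negative $N$-weighted Ricci curvature, for $N\in\,]-\infty,1]\cup[n,+\infty]$ and every $\eps$ in the $\eps$-range, together with a rigidity theorem. For $N=1$ it yields the substatic isoperimetric inequality of Borghini-Fogagnolo \cite{BF} in every dimension and without an outward minimizing exhaustion. We also obtain a Sobolev inequality.
\end{abstract}

\section{Introduction}

The purpose of this paper is to solve a problem of Borghini-Fogagnolo \cite{BF} on the isoperimetry of substatic manifolds, by combining the re-parametrized Jacobian inequality of Kuwae-Sakurai \cite{KS} with $L^1$-optimal transport.

\subsection{Background}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\geq2$ without boundary, with distance $d$. We fix $f\in C^\infty(M)$ and put $\m:=e^{-f}\vol_g$. For $N\in\,]-\infty,1]\cup[n,+\infty]$, the \emph{$N$-weighted Ricci curvature} is
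\[
\Ric_f^N:=\Ric_g+\nabla^2f-\frac{df\otimes df}{N-n}.
\]
The last term is dropped for $N=+\infty$, and also for $N=n$, in which case $f$ must be constant. Put $\eps_0:=(N-1)/(N-n)$, with $\eps_0:=1$ for $N=+\infty$. The \emph{$\eps$-range} of Lu-Minguzzi-Ohta \cite{LMO} is
\begin{equation}\label{eq:range}
\eps=0\ \text{ if }N=1,\qquad \eps^2<\eps_0\ \text{ if }N\neq1,n,\qquad \eps\in\R\ \text{ if }N=n.
\end{equation}
Let $c:=(1-\eps^2/\eps_0)/(n-1)$ if $N\neq1,n$, and $c:=1/(n-1)$ otherwise. Thus $c\in\,]0,1]$. We write
\[
q:=1+c^{-1},\qquad w:=e^{-\frac{2(1-\eps)f}{n-1}},\qquad \n:=w\,\m,\qquad
d_f(x,y):=\inf_\gamma\int_0^{d(x,y)}w(\gamma(t))\,\d t,
\]
where $\gamma$ runs over the unit speed minimal geodesics from $x$ to $y$. The \emph{re-parametrized distance} $d_f$ is lower semicontinuous and bounded on bounded sets.

This change of parameter goes back to Wylie \cite{Wy} and Wylie-Yeroshkin \cite{WY} for $N=1$. Extending the work of Sakurai \cite{Sa}, Kuwae-Sakurai \cite{KS} used it to describe lower bounds of $\Ric_f^N$ by displacement convexity. Their key step is to split the Jacobian of an optimal map into a longitudinal and a transversal factor. Under $\Ric_f^N\geq0$, the former is concave in the arc length $t$, while the $c$-th power of the latter, weighted by $e^{-f}$, is concave in $s=\int w\,\d t$.

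Let us turn to isoperimetry. Under $\Ric_g\geq0$, the sharp inequality involving the asymptotic volume ratio is due to Agostiniani-Fogagnolo-Mazzieri \cite{AFM} for $n=3$, and to Brendle \cite{Br2} in general. For $N\in\,]n,+\infty[$, see Johne \cite{Jo}, Balogh-Krist\'aly \cite{BK} and Cavalletti-Manini \cite{CMa2}. Fujitani-Sakurai \cite{FS} obtained an inequality of Brendle type for $N=0$, which Lee-Wei \cite{LW} have recently extended to $N=1$.

The case $N=1$ arises in general relativity, where it comes with an additional term. Let $(X,\bar g)$ be a connected complete Riemannian manifold of dimension $n\geq3$ with compact, possibly empty, boundary. Let $V\in C^\infty(X)$ be positive in the interior and zero on $\partial X$. The triple $(X,\bar g,V)$ is called \emph{substatic} if
\begin{equation}\label{eq:substatic}
V\Ric_{\bar g}-\bar\nabla^2V+(\bar\Delta V)\,\bar g\geq0.
\end{equation}
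This is the null energy condition for the static spacetime $-V^2\d x_0^2+\bar g$, whose horizon is represented by $\partial X$. Borghini-Fogagnolo \cite{BF} observed that \eqref{eq:substatic} means $\Ric_f^1\geq0$ for
\begin{equation}\label{eq:optical}
M:=X\setminus\partial X,\qquad g:=V^{-2}\bar g,\qquad f:=-(n-1)\log V.
\end{equation}
The geodesics of the \emph{optical metric} $g$ had been used for \eqref{eq:substatic} by Brendle \cite{Br1}.

We recall some terminology from \cite{BF}. An end of $X$ is \emph{$V$-complete} if every curve diverging in it has infinite length for both $V^{-2}\bar g$ and $V^2\bar g$. It is \emph{uniform} if, for all $x,x'\in M$, we have $d_f(x,y)/d_f(x',y)\to1$ as $y$ diverges in it. Suppose that $X$ has one end, which has these two properties. Let $\Sigma_0$ be a strictly mean convex hypersurface homologous to $\partial X$, or a point when $\partial X=\emptyset$. The \emph{asymptotic volume ratio} is
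\begin{equation}\label{eq:AVR}
\AVR:=\frac1{|\Sp^{n-1}|}\lim_{t\to+\infty}\int_{\{d(\cdot,\Sigma_0)=t\}}\eta^{-(n-1)}.
\end{equation}
Here one integrates against the $\bar g$-area, outside $\Sigma_0$ and off its cut locus. The function $\eta$ is the re-parametrized distance from $\Sigma_0$, with a suitable positive initial value when $\Sigma_0$ is a hypersurface. The main theorem of \cite{BF} asserts that
\begin{equation}\label{eq:BF}
|\Sigma|^{\frac n{n-1}}-|\partial X|^{\frac n{n-1}}\geq n\left(|\Sp^{n-1}|\AVR\right)^{\frac1{n-1}}\int_\Omega V\,\d\!\vol_{\bar g}
\end{equation}
for compact domains with smooth boundary $\partial\Omega=\Sigma\sqcup\partial X$, where $|\cdot|$ is the $\bar g$-area. It is proved for a minimal $\partial X$ on which $dV\neq0$, under two further assumptions: $n\leq7$, and $X$ is exhausted by non-minimal outward minimizing hypersurfaces. Both come from the use of constrained isoperimetric sets. In \cite[Subsection 1.2]{BF}, the authors ask for an approach that removes the dimensional threshold, and they leave open whether the exhaustion always exists. Notice that $\partial X$ is at infinite optical distance. Its area is therefore not seen by inequalities for compact domains of $M$.

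\subsection{Main results}

For an open set $E\subset M$, its Minkowski content is
\[
\m^+(E):=\varliminf_{\delta\to0}\delta^{-1}\,\m\left(\{d(\cdot,E)<\delta\}\setminus E\right).
\]
For a smooth domain with compact boundary, this is the integral of $e^{-f}$ over $\partial E$. We allow $E$ to be unbounded, and introduce two quantities at infinity.

\begin{defn}
For an open set $E$ with compact boundary, the \emph{horizon area} of $E$ is
\[
\ar(E):=\sup_K\ \inf\left\{\m^+(F)\mid F\subset E\setminus K\text{ is open, and }E\setminus F\text{ is bounded}\right\},
\]
where $K$ runs over the bounded subsets of $M$.
\end{defn}

\begin{defn}
Let $U\subset M$ be a Borel set. A sequence $(Y_i,R_i)$ of bounded Borel sets $Y_i\subset U$ and numbers $R_i\to+\infty$ is \emph{admissible} if, for each $x\in M$, we have $d_f(x,\cdot)\leq R_i$ on $Y_i$ for all sufficiently large $i$. We define
\[
\theta(U):=\sup\ \varlimsup_{i\to\infty}\frac{q\,\n(Y_i)}{R_i^q},
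\]
where the supremum is over all admissible sequences.
\end{defn}

If $E$ is bounded, then $\ar(E)=0$. Neither $\ar(E)$ nor $\theta(U)$ changes when $E$ or $U$ is modified inside a bounded set. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $N\in\,]-\infty,1]\cup[n,+\infty]$, let $\eps$ satisfy \eqref{eq:range}, and assume $\Ric_f^N\geq0$. Let $E\subset M$ be an open set with compact boundary such that $\theta:=\theta(M\setminus E)>0$. Then
\begin{equation}\label{eq:main}
\m^+(E)^{1+c}\geq\ar(E)^{1+c}+q\,\theta^c\,\n(E).
\end{equation}
\end{thm}

\begin{thm}\label{thm:rigid}
In Theorem \ref{thm:main}, suppose that $E$ is a non-empty smooth domain with boundary $\Sigma$, and that equality holds. Then $\Sigma$ is connected, and there are $\alpha\in[-\infty,0[$ and a positive function $j$ such that the outer normal exponential map of $\Sigma$ is an isometry from
\[
\left(\,]\alpha,+\infty[\,\times\Sigma,\ \d t^2+j(t)^2g_\Sigma\right)
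\]
onto $M$ if $\alpha=-\infty$, and onto the complement of a point otherwise. The functions $w(t,z)$ and $f(t,z)-f(0,z)$ depend only on $t$. Moreover, with $r_0:=(\m^+(E)/\theta)^c$,
\begin{equation}\label{eq:model}
\left(e^{f(0,z)-f(t,z)}j(t)^{n-1}\right)^c=1+\frac1{r_0}\int_0^tw.
\end{equation}
\end{thm}

\begin{remark}
For $N\in[n,+\infty[$ and $\eps=1$ we have $w=1$, $q=N$ and $\theta(M)=\lim_{R\to\infty}NR^{-N}\m(B_R)$. For bounded $E$, Theorem \ref{thm:main} is then the inequality of \cite{Br2}, \cite{Jo}, \cite{BK} in the smooth setting. In general, no bound on $f$ or on its derivatives is required.
\end{remark}

Taking $N=1$, we remove both assumptions of \cite{BF}. The domain may also contain only a part of the horizon.

\begin{cor}\label{cor:substatic}
Let $(X,\bar g,V)$ be substatic, of any dimension $n\geq3$, with one end, which is $V$-complete and uniform. Let $\Omega$ be a compact domain with smooth boundary $\Sigma\sqcup H$, where $\Sigma\subset X\setminus\partial X$ and $H$ is a possibly empty union of components of $\partial X$. Then
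\begin{equation}\label{eq:cor}
|\Sigma|^{\frac n{n-1}}-|H|^{\frac n{n-1}}\geq n\left(|\Sp^{n-1}|\AVR\right)^{\frac1{n-1}}\int_\Omega V\,\d\!\vol_{\bar g}.
\end{equation}
In particular, \eqref{eq:BF} holds. If $\AVR>0$ and equality holds, then $H=\partial X$, and $X\setminus\partial X$ with at most one point removed is isometric to
\begin{equation}\label{eq:warped}
\left(\,]r_-,+\infty[\,\times\Sigma,\ \frac{\d r^2}{V(r)^2}+r^2g_0\right)
\end{equation}
for some $r_-\geq0$ and a metric $g_0$ on $\Sigma$. Here $V$ depends only on $r$, and $\Sigma$ is a level set of $r$.
\end{cor}

\begin{remark}
By \cite{BF}, an asymptotically flat end is $V$-complete and uniform with $\AVR=1$. In \eqref{eq:warped} we have $V\d\!\vol_{\bar g}=r^{n-1}\d r\,\d\!\vol_{g_0}$. Hence the centered spheres of the Schwarzschild and subextremal Reissner-Nordstr\"om manifolds attain equality in every dimension.
\end{remark}

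\begin{remark}
Theorem \ref{thm:main} applies whenever the optical metric is complete, so it also covers degenerate horizons, which appear as cylindrical ends. Uniformity is used only to show $\theta\geq|\Sp^{n-1}|\AVR$. We do not know whether this comparison holds without it.
\end{remark}

To prove Theorem \ref{thm:main}, we transport a part of $E$ to a large distant set, with cost $d$. This scheme is due to Cavalletti-Manini \cite{CMa1}, \cite{CMa2}, and rests on the localization technique of Klartag \cite{Kl} and Cavalletti-Mondino \cite{CMo}. It suits our setting because only the transversal factor of \cite{KS} appears along transport rays, so that $t$ and $s$ never have to be compared on long intervals. We balance the measure $\n$ rather than $\m$. The horizon term is then carried by the rays that come from the ends of $E$.

\section{Preliminaries}

From now on, $N$ and $\eps$ are as in Theorem \ref{thm:main}, and $\Ric_f^N\geq0$.

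\subsection{Optimal transport theory}\label{subsec:OT}

We use the Kantorovich-Rubinstein duality in the following form (see \cite[Theorem 5.10, Particular Case 5.16]{Vi}).

\begin{thm}\label{thm:KR}
For compactly supported Borel probability measures $\mu_0,\mu_1$ on $M$, there are a coupling $\pi$ of $(\mu_0,\mu_1)$ and a $1$-Lipschitz function $\varphi_0$ on $M$ such that $\varphi_0(y)-\varphi_0(x)=d(x,y)$ for $\pi$-almost every $(x,y)$.
\end{thm}

Let $\varphi$ be $1$-Lipschitz. We say that a unit speed geodesic $\gamma:I\to M$ is \emph{calibrated} if $\varphi(\gamma(t))=t$ on $I$. Such a geodesic is minimal. For $a<t<b$ in $I$, we have
\[
b-d(\cdot,\gamma(b))\leq\varphi\leq a+d(\cdot,\gamma(a)).
\]
Both bounds are smooth near $\gamma(t)$ and agree at $\gamma(t)$. Hence $\varphi$ is differentiable there, with
\begin{equation}\label{eq:gradient}
\nabla\varphi(\gamma(t))=\dot\gamma(t).
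\end{equation}
If $\varphi(y)-\varphi(x)=d(x,y)$, then every minimal geodesic from $x$ to $y$ is calibrated after a shift of the parameter.

The distance from a closed set is locally semi-concave off that set (see \cite{MM}). We combine this with Ilmanen's insertion lemma (see \cite{FZ}). All moduli of semi-concavity are linear.

\begin{thm}\label{thm:Ilmanen}
Let $\varphi^-\leq\varphi^+$ be functions on a manifold, with $\varphi^-$ locally semi-convex and $\varphi^+$ locally semi-concave. Then there is a locally $C^{1,1}$ function $\psi$ with $\varphi^-\leq\psi\leq\varphi^+$.
\end{thm}

\subsection{Comparison geometric results}

Let $\gamma$ be a unit speed geodesic on an open interval. Let $J(t)$ be the matrix of $n-1$ normal Jacobi fields along $\gamma$ in a parallel orthonormal frame of $\dot\gamma^\perp$. Assume that $J$ is invertible and that $S:=J'J^{-1}$ is symmetric. Put $h:=e^{-f\circ\gamma}|\det J|$, and let $s$ be a primitive of $w\circ\gamma$. The next lemma is the concavity behind \cite[Lemmas 3.3, 3.4]{KS} (cf.\ \cite{LMO}, \cite{WY}). We include the computation because we need the equality case.

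\begin{lem}\label{lem:concave}
The function $h^c$ is concave in $s$. If it is affine in $s$, then $S$ is a multiple of the identity and, for $N\neq1,n$, we have $(f\circ\gamma)'=-(\eps/\eps_0)(\log h)'$.
\end{lem}

\begin{proof}
Write $l:=\log h$ and $f':=(f\circ\gamma)'$, so that $\operatorname{tr}S=l'+f'$. Let $S^\circ$ be the trace-free part of $S$. The traced Riccati equation $(\operatorname{tr}S)'=-|S|^2-\Ric_g(\dot\gamma)$ becomes
\[
l''+\frac{2(1-\eps)}{n-1}f'l'+c\,(l')^2=-\Ric_f^N(\dot\gamma)-|S^\circ|^2-\frac{\eps_0}{n-1}\Big(f'+\frac{\eps}{\eps_0}l'\Big)^2,
\]
where the last term is absent for $N=1,n$. The left hand side equals $c^{-1}w^2h^{-c}\,\d^2(h^c)/\d s^2$. Each term on the right is non-positive, which gives both assertions.
\end{proof}

\section{Key inequalities}\label{sec:key}

In this section, $E$ is an open set with non-empty compact boundary and $\m^+(E)<+\infty$. We put $\ell:=\operatorname{diam}\partial E$, fix $L>1$, and set
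\begin{align*}
G&:=\{x\in E\mid d(x,\partial E)<L\},\\
\ar_L&:=\inf\left\{\m^+(F)\mid F\subset E\setminus G\text{ is open, and }E\setminus F\text{ is bounded}\right\}.
\end{align*}
Then $0<\n(G)<+\infty$. As $L\to+\infty$, we have $\n(G)\to\n(E)$ and $\ar_L\to\ar(E)$. We also fix a non-empty compact set $Y$ with
\begin{equation}\label{eq:far}
Y\subset M\setminus E,\qquad d(Y,\partial E)\geq\ell+2.
\end{equation}
Our goal is the following version of \eqref{eq:main} at a finite scale, where $x_+:=\max\{x,0\}$.

\begin{prop}\label{prop:key}
Let $A\subset G$ be a Borel set, and assume that $\n(A),\n(Y)>0$ and $d_f\leq R$ on $A\times Y$. For $\delta\in\,]0,1[$, put
\[
\zeta:=\n(G\setminus A)+\delta^{-1/c}\,\m^+(E)\,\n(G)\,\frac{R}{\n(Y)}.
\]
Then
\[
\m^+(E)^{1+c}\geq(\ar_L-C\zeta)_+^{1+c}+(1-\delta)\,q\left(\frac{q\,\n(Y)}{R^q\,\n(G)}\right)^c(\n(G)-\zeta)_+^{1+c},
\]
where $C>0$ is independent of $A$, $Y$, $R$ and $\delta$.
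\end{prop}

\subsection{Decomposition along rays}

Given a $1$-Lipschitz function $\varphi_0$, we define
\begin{equation}\label{eq:phi}
\varphi(x):=\max_{y\in Y}\left(\varphi_0(y)-d(x,y)\right)+C_0,
\end{equation}
where $C_0$ is chosen so that $\max_{\partial E}\varphi=-1$. The function $\varphi$ is $1$-Lipschitz, and its superlevel sets are compact. It satisfies $\varphi\leq\varphi_0+C_0$, with equality on $Y$.

\begin{lem}\label{lem:phi}
For each $x\in E$ there is $y\in Y$ with $\varphi(y)-\varphi(x)=d(x,y)$, and every such $y$ satisfies $\varphi(y)\geq1$. Moreover,
\begin{equation}\label{eq:phibound}
-1-\ell-d(x,\partial E)\leq\varphi(x)\leq-1.
\end{equation}
\end{lem}

\begin{proof}
A maximizer in \eqref{eq:phi} serves as $y$. For any such $y$, a minimal geodesic from $x$ to $y$ meets $\partial E$ at some $x'$, and $-1-\ell\leq\varphi(x')\leq-1$. Hence $\varphi(x)\leq-1$, and $\varphi(y)=\varphi(x')+d(x',y)\geq1$ by \eqref{eq:far}. The lower bound in \eqref{eq:phibound} follows from $\varphi\geq-1-\ell$ on $\partial E$.
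\end{proof}

Let $Z$ be the set of all points $\gamma(0)$, where $\gamma:[-1,1]\to M$ is calibrated. It is compact. By \eqref{eq:gradient}, each $z\in Z$ determines its geodesic, which we extend to $\gamma_z:\R\to M$. The function $t-\varphi(\gamma_z(t))$ is non-decreasing, so its zero set is an interval containing $[-1,1]$. Let $I_z=\,]\alpha(z),\beta(z)[$ be the interior of this interval. We call $\gamma_z(I_z)$ a \emph{ray}. Its \emph{endpoints} are $\gamma_z(\beta(z))$ and, if $\alpha(z)>-\infty$, the point $\gamma_z(\alpha(z))$. Distinct rays are disjoint by \eqref{eq:gradient}. We put $s_z(t):=\int_0^tw\circ\gamma_z$.

The decomposition below is of a familiar kind (cf.\ \cite{FM}, \cite{Kl}). We give a direct proof, which exhibits the densities as transversal Jacobians.

\begin{lem}\label{lem:decomp}
The endpoints of the rays form a null set, and the union $\mathcal T$ of the rays is a Borel set containing almost all of $E$. There are a finite Borel measure $\sigma$ on $Z$ and a Borel function $(z,t)\mapsto h_z(t)$ such that
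\begin{equation}\label{eq:disint}
\int_{\mathcal T}u\,\d\m=\int_Z\int_{I_z}u(\gamma_z(t))\,h_z(t)\,\d t\,\sigma(\d z)
\end{equation}
for all Borel $u\geq0$. For $\sigma$-almost every $z$, the function $h_z$ is smooth and positive on $I_z$, and $h_z^c$ is concave in $s_z$.
\end{lem}

\begin{proof}
On $O:=\{-1<\varphi<1\}$ we have
\[
\varphi^-:=1-d(\cdot,\{\varphi\geq1\})\leq\varphi\leq d(\cdot,\{\varphi\leq-1\})-1=:\varphi^+.
\]
Let $\psi$ be given on $O$ by Theorem \ref{thm:Ilmanen}. Take $z\in Z$, and real numbers $a\leq-1$ and $b\geq1$ in the closure of $I_z$. A minimal geodesic from a point of $O$ to $\gamma_z(b)$ meets $\{\varphi=1\}$, and its remaining length is then at least $b-1$. This and the same observation for $a$ give
\begin{equation}\label{eq:barrier}
b-d(\cdot,\gamma_z(b))\leq\varphi^-\leq\psi\leq\varphi^+\leq a+d(\cdot,\gamma_z(a))\quad\text{on }O.
\end{equation}
All five functions vanish at $z$, so $\nabla\psi(z)=\dot\gamma_z(0)$. Thus $Z$ lies in the locally $C^{1,1}$ hypersurface $\Gamma:=\{\psi=0,\ \nabla\psi\neq0\}$. With $\xi:=\nabla\psi/|\nabla\psi|$, the map
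\[
\Phi:\Gamma\times\R\to M,\qquad\Phi(z,t):=\exp_z(t\,\xi(z))
\]
is locally Lipschitz, and $\Phi(z,t)=\gamma_z(t)$ for $z\in Z$. In particular, $\alpha$ and $\beta$ are semicontinuous. Their graphs are null in $\Gamma\times\R$, and hence the set of endpoints is null in $M$. By Lemma \ref{lem:phi}, every point of $E$ lies on a ray or is an endpoint. The set $D:=\{(z,t)\mid z\in Z,\ t\in I_z\}$ is a countable union of compact sets, and $\Phi$ is injective on it. Hence $\Phi$ maps Borel subsets of $D$ to Borel sets.

Let $\sigma$ be the $(n-1)$-dimensional Hausdorff measure on $Z$. At $\sigma$-almost every $z$, the hypersurface $\Gamma$ is twice differentiable, with symmetric shape operator $S_z=\nabla\xi$. For such $z$, the Jacobian of $\Phi$ at $(z,t)$ is $|\det J_z(t)|$, where $J_z$ is the Jacobi matrix with $J_z(0)=\mathrm{Id}$ and $J_z'(0)=S_z$. The area formula yields \eqref{eq:disint} with $h_z:=e^{-f\circ\gamma_z}|\det J_z|$.

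In view of Lemma \ref{lem:concave}, it remains to show that $J_z$ is invertible on $I_z$. By \eqref{eq:barrier}, $\Gamma$ avoids the open balls $B_b(\gamma_z(b))$ and $B_{|a|}(\gamma_z(a))$, and it touches both at $z$. Therefore
\[
-\nabla^2d(\cdot,\gamma_z(b))\leq S_z\leq\nabla^2d(\cdot,\gamma_z(a))\quad\text{on }T_z\Gamma.
\]
The left hand side extends to a solution of the matrix Riccati equation along $\gamma_z$ on $[0,b[$, and the right hand side to one on $]a,0]$. By the Riccati comparison theorem \cite{EH}, the solution with initial value $S_z$ exists on $]a,b[$. Hence $J_z$ is invertible there. Letting $a\to\alpha(z)$ and $b\to\beta(z)$ finishes the proof.
\end{proof}

We discard the exceptional null set of $z$. For a Borel set $B\subset M$, we write
\[
v_B(z):=\int_{I_z}\mathbf 1_B(\gamma_z(t))\,h_z(t)\,\d s_z(t),\qquad\text{so that}\qquad\int_Zv_B\,\d\sigma=\n(B\cap\mathcal T).
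\]

\subsection{Boundary and horizon inequalities}

Let $Z_E$ be the set of all $z\in Z$ whose ray meets $E$. For $z\in Z_E$, put
\[
\tau(z):=\sup\{t\in I_z\mid\gamma_z(t)\in E\},\qquad\hout(z):=h_z(\tau(z)).
\]
Then $\alpha(z)<\tau(z)\leq-1$ and $\gamma_z(\tau(z))\in\partial E$. Since $E$ is open, the supremum may be taken over rational $t$, so $Z_E$ and $\tau$ are Borel.

\begin{lem}\label{lem:out}
We have $\int_{Z_E}\hout\,\d\sigma\leq\m^+(E)$.
\end{lem}

\begin{proof}
For $\delta\in\,]0,1[$ and $t\in\,]\tau(z),\tau(z)+\delta[$, the point $\gamma_z(t)$ lies in $\{d(\cdot,E)<\delta\}\setminus E$. By \eqref{eq:disint}, the $\m$-measure of this set is at least $\int_{Z_E}\int_{\tau(z)}^{\tau(z)+\delta}h_z\,\d t\,\d\sigma$. We divide by $\delta$ and apply Fatou's lemma.
\end{proof}

Let $w_0$ and $w_1$ be the minimum and the maximum of $w$ on the compact set
\[
K_L:=\{d(\cdot,\partial E)\leq L+\ell+3\},
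\]
and put $C:=w_0^{-1}\left((L+\ell+3)\,w_1/w_0\right)^{1/c}$. These constants do not depend on $Y$ or $\varphi_0$.

\begin{lem}\label{lem:in}
There is $T\in[L+\ell+1,L+\ell+2]$ with the following property. Define $\hin(z):=h_z(-T)$ if $-T\in I_z$ and $\gamma_z(-T)\in E$, and $\hin(z):=0$ otherwise. Then $G\subset\{\varphi>-T\}$, and
\[
\int_{Z_E}\hin\,\d\sigma\geq\ar_L,\qquad\hin\leq C\,v_G.
\]
\end{lem}

\begin{proof}
Let $P(t)$ be the $\sigma$-integral of $h_z(t)$ over those $z$ with $t\in I_z$ and $\gamma_z(t)\in E$. By Lemma \ref{lem:decomp},
\[
\int_{t_1}^{t_2}P(t)\,\d t=\m\left(E\cap\{t_1\leq\varphi<t_2\}\right)<+\infty.
\]
Choose $T$ in the stated interval such that $-T$ is a Lebesgue point of $P$. By \eqref{eq:phibound}, $\varphi>-T$ on $G$. Thus the open set $F:=E\cap\{\varphi<-T\}$ lies in $E\setminus G$, and $E\setminus F$ is bounded. Since $L>1$, for $\delta\in\,]0,1[$ we have
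\[
\{d(\cdot,F)<\delta\}\setminus F\subset E\cap\{-T\leq\varphi<-T+\delta\}.
\]
Hence $\ar_L\leq\m^+(F)\leq P(-T)=\int_{Z_E}\hin\,\d\sigma$.

Now let $\hin(z)>0$. The segment $\gamma_z([-T,1])$ meets $\partial E$, so it lies in $K_L$. Since $h_z^c$ is positive and concave in $s_z$, for $t\in[-T,0]$ we have
\[
h_z(t)^c\geq\frac{s_z(1)-s_z(t)}{s_z(1)-s_z(-T)}\,\hin(z)^c\geq\frac{w_0}{(L+\ell+3)\,w_1}\,\hin(z)^c.
\]
By \eqref{eq:phibound}, $d(\gamma_z(-T),\partial E)\geq L>1$. Therefore the first time $t_*>-T$ at which $\gamma_z$ meets $\partial E$ lies in $]-T+1,-1]$, and $\gamma_z(\,]t_*-1,t_*[\,)\subset G$. Integrating over this interval gives $v_G(z)\geq C^{-1}\hin(z)$.
\end{proof}

\subsection{One dimensional inequalities}

\begin{lem}\label{lem:oneD}
Let $h$ be a positive smooth function on an open interval $I$ such that $h^c$ is concave. Let $s_1\in I$, $R,\kappa>0$ and $\delta\in\,]0,1[$ satisfy
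\[
\delta^{-1/c}R\,h(s_1)\leq\kappa\leq\int_{I\cap[s_1,s_1+R]}h\,\d s.
\]
Then for all $s_0\in I$ with $s_0<s_1$,
\[
h(s_1)^{1+c}\geq h(s_0)^{1+c}+(1-\delta)\,q\left(\frac{q\kappa}{R^q}\right)^c\int_{s_0}^{s_1}h\,\d s.
\]
\end{lem}

\begin{proof}
Put $k:=h^c$. For $s\geq s_1$ we have $k(s)\leq k(s_1)+k'(s_1)_+(s-s_1)$. The triangle inequality in $L^{1/c}([s_1,s_1+R])$ gives
\[
\kappa^c\leq k(s_1)R^c+k'(s_1)_+\,(R^q/q)^c\leq\delta\kappa^c+k'(s_1)_+\,(R^q/q)^c.
\]
Hence $k'(s_1)\geq(1-\delta)(q\kappa/R^q)^c$. By concavity, $k'$ obeys the same bound on $[s_0,s_1]$. It remains to integrate $(h^{1+c})'=(k^q)'=q\,h\,k'$.
\end{proof}

We can now prove the key inequality.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Apply Theorem \ref{thm:KR} to the normalized restrictions $\mu_0,\mu_1$ of $\n$ to $A,Y$, and define $\varphi$ by \eqref{eq:phi}. If $y\in Y$ and $\varphi_0(y)-\varphi_0(x)=d(x,y)$, then $\varphi(x)=\varphi_0(x)+C_0$. Thus $\varphi(y)-\varphi(x)=d(x,y)$ for $\pi$-almost every $(x,y)$, and Lemma \ref{lem:phi} gives $\varphi(x)\leq-1$ and $\varphi(y)\geq1$. Since the endpoints form a null set, $x$ and $y$ lie on the same ray for $\pi$-almost every $(x,y)$. Consequently, for each Borel subset of $Z$, the measures $\mu_0$ and $\mu_1$ give the same mass to the union of its rays. By \eqref{eq:disint},
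\begin{equation}\label{eq:balance}
v_Y=\lambda\,v_A\quad\sigma\text{-almost everywhere},\qquad\lambda:=\frac{\n(Y)}{\n(A)}\geq\frac{\n(Y)}{\n(G)}.
\end{equation}
We have also seen that $\varphi\geq1$ almost everywhere on $Y$. So for almost every $z$, only times $t\geq1$ contribute to $v_Y(z)$.

Divide $Z_E$ into
\[
Z_1:=\{z\in Z_E\mid\delta^{-1/c}R\,\hout(z)\leq v_Y(z)\},\qquad Z_2:=Z_E\setminus Z_1.
\]
By \eqref{eq:balance} and Lemma \ref{lem:out}, $\int_{Z_2}v_A\,\d\sigma\leq\lambda^{-1}\delta^{-1/c}R\,\m^+(E)\leq\zeta-\n(G\setminus A)$. In particular, $\int_{Z_2}v_G\,\d\sigma\leq\zeta$. Together with $\int_{Z_E}v_A\,\d\sigma=\n(A)$ and Lemma \ref{lem:in}, this shows
\begin{equation}\label{eq:good}
\int_{Z_1}v_A\,\d\sigma\geq\n(G)-\zeta,\qquad\int_{Z_1}\hin\,\d\sigma\geq\ar_L-C\zeta.
\end{equation}

For almost every $z\in Z_1$ we have $v_A(z)>0$, so $\gamma_z(t')\in A$ for some $t'\in I_z$ with $t'<\tau(z)$. Let $t\in I_z$ satisfy $t\geq1$ and $\gamma_z(t)\in Y$. The segment $\gamma_z|_{[t',t]}$ extends as a minimal geodesic, so it is the only minimal geodesic between its ends. Therefore
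\[
0<s_z(t)-s_z(\tau(z))\leq s_z(t)-s_z(t')=d_f(\gamma_z(t'),\gamma_z(t))\leq R.
\]
We may thus apply Lemma \ref{lem:oneD} to $h_z$, regarded as a function of $s_z$, with $s_1=s_z(\tau(z))$ and $\kappa=v_Y(z)=\lambda v_A(z)$. If $\hin(z)>0$, we take $s_0=s_z(-T)$. Otherwise we let $s_0$ tend to the left end of the interval. Since $A\subset E\cap\{\varphi>-T\}$, in both cases we obtain
\[
\hout(z)^{1+c}\geq\hin(z)^{1+c}+(1-\delta)\,q\left(\frac{q\lambda}{R^q}\right)^cv_A(z)^{1+c}.
\]
We take the $(1+c)$-th root and integrate over $Z_1$. By Lemma \ref{lem:out} and the triangle inequality for the $\ell^{1+c}$-norm on $\R^2$,
\[
\m^+(E)^{1+c}\geq\left(\int_{Z_1}\hin\,\d\sigma\right)^{1+c}+(1-\delta)\,q\left(\frac{q\lambda}{R^q}\right)^c\left(\int_{Z_1}v_A\,\d\sigma\right)^{1+c}.
\]
The proposition follows from \eqref{eq:balance} and \eqref{eq:good}.
\end{proof}

\section{Isoperimetric inequalities}

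We now deduce Theorems \ref{thm:main}, \ref{thm:rigid} and Corollary \ref{cor:substatic}.

\subsection{Curvature bounds imply isoperimetric inequalities}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $E\neq\emptyset$ and $\m^+(E)<+\infty$. Since $\theta>0$, we have $E\neq M$, and so $\partial E\neq\emptyset$. Fix $L>1$, $\delta\in\,]0,1[$ and $\theta'\in\,]0,\theta[$. Take an admissible sequence $(Y_i,R_i)$ in $M\setminus E$ along which $q\,\n(Y_i)/R_i^q$ has a limit greater than $\theta'$. Admissibility passes to subsets, and $\{d(\cdot,\partial E)<\ell+2\}$ has finite measure. By inner regularity, we may therefore assume that each $Y_i$ is compact and satisfies \eqref{eq:far} and $q\,\n(Y_i)\geq\theta'R_i^q$.

Put $A_i:=\{x\in G\mid d_f(x,\cdot)\leq R_i\text{ on }Y_i\}$, which is closed in $G$. Each point of $G$ belongs to $A_i$ for all large $i$. Hence $\n(G\setminus A_i)\to0$ by dominated convergence. Also $R_i/\n(Y_i)\to0$, because $q>1$. So the number $\zeta$ associated with $(A_i,Y_i,R_i)$ tends to $0$, and Proposition \ref{prop:key} yields
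\[
\m^+(E)^{1+c}\geq\ar_L^{1+c}+(1-\delta)\,q\,(\theta')^c\,\n(G).
\]
Letting $\delta\to0$, $\theta'\to\theta$ and $L\to+\infty$, we obtain \eqref{eq:main}.
\end{proof}

The same lemmas give the statement that we need when $\AVR=0$.

\begin{prop}\label{prop:zero}
Let $E$ be an open set with non-empty compact boundary. If the function $\Lambda(y):=\inf_{x\in\partial E}d_f(x,y)$ is unbounded on $M\setminus E$, then $\m^+(E)\geq\ar(E)$.
\end{prop}

\begin{proof}
Assume $\m^+(E)<+\infty$, and fix $L>1$. If $y\notin E$ and $\Lambda(y)$ is large, then $Y:=\{y\}$ satisfies \eqref{eq:far}. In this case $\varphi+d(\cdot,y)$ is constant, and every ray ends at $y$. Thus $s_z(\beta(z))-s_z(\tau(z))\geq\Lambda(y)$ for $z\in Z_E$. If $\hin(z)>0$, then $s_z(\tau(z))-s_z(-T)\leq w_1(L+\ell+2)$, and concavity gives
\[
\hout(z)^c\geq\frac{\Lambda(y)}{\Lambda(y)+w_1(L+\ell+2)}\,\hin(z)^c.
\]
We apply Lemmas \ref{lem:out} and \ref{lem:in}, let $\Lambda(y)\to+\infty$, and then let $L\to+\infty$.
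\end{proof}

\subsection{Equality implies warped product structures}

We compare $E$ with its parallel sets on both sides.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In this proof, $\sigma$ denotes the area measure of $\Sigma$ multiplied by $e^{-f}$, and $P:=\sigma(\Sigma)=\m^+(E)$. The equality shows that $\theta$, $\ar(E)$ and $\n(E)$ are finite.

Let $\rho$ be the signed distance from $\Sigma$, negative in $E$. For $z\in\Sigma$, let $\gamma_z$ be the geodesic in the outer normal direction. Let $I_z=\,]\alpha(z),\beta(z)[$ be the largest open interval on which $\rho(\gamma_z(t))=t$. Recall that the cut distances $\alpha,\beta$ are continuous with values in the extended real line, and that the cut locus is null. We write $\m=h_z(t)\,\d t\,\sigma(\d z)$ in normal coordinates, and put $h_z:=0$ off $I_z$. Then $h_z(0)=1$, and $k_z:=h_z^c$ is concave in $s_z(t):=\int_0^tw\circ\gamma_z$ on $I_z$ by Lemma \ref{lem:concave}.

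Compactly supported deformations of $E$ preserve $\ar(E)$ and $\theta$. By Theorem \ref{thm:main}, $E$ minimizes $(\m^+)^{1+c}-q\,\theta^c\n$ among them. The first variation formula gives $(1+c)P^c\,h_z'(0)=q\,\theta^cw(z)$, that is,
\begin{equation}\label{eq:slope}
\frac{\d k_z}{\d s_z}\Big|_{t=0}=\frac{\theta^c}{P^c}=\frac1{r_0}.
\end{equation}
For $t\in\R$, put
\[
\mathcal D_z(t):=q\int_0^th_z\,\d s_z-r_0\left(h_z(t)^{1+c}-1\right).
\]
For $t\in I_z$ of either sign, concavity and \eqref{eq:slope} show
\begin{equation}\label{eq:deficit}
\mathcal D_z(t)=q\int_0^th_z\Big(1-r_0\frac{\d k_z}{\d s_z}\Big)\d s_z\geq0.
\end{equation}
When $t$ leaves $I_z$ through a finite end, $\mathcal D_z$ jumps up by $r_0$ times the limit of $h_z^{1+c}$ at that end, and then stays constant. Hence $\mathcal D_z\geq0$ on $\R$.

Let $E_t:=\{\rho<t\}$ and $Q(t):=\int_\Sigma h_z(t)\,\d\sigma$. Since $\rho$ is $1$-Lipschitz, $\m^+(E_t)\leq Q(t)$ at each Lebesgue point $t$ of $Q$. The set $E_t$ has compact boundary and differs from $E$ by a bounded set. We apply Theorem \ref{thm:main} to $E_t$ and subtract the equality for $E$. For almost every $t$, this gives
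\begin{align*}
Q(t)^{1+c}&\geq P^{1+c}+q\,\theta^c\left(\n(E_t)-\n(E)\right)\\
&=\theta^c\int_\Sigma\mathcal D_z(t)\,\d\sigma+P^c\int_\Sigma h_z(t)^{1+c}\,\d\sigma.
\end{align*}
By the H\"older inequality, the last term alone is at least $Q(t)^{1+c}$. Thus, for almost every $t$,
\begin{equation}\label{eq:equality}
\mathcal D_z(t)=0\quad\text{and}\quad h_z(t)=Q(t)/P\qquad\text{for almost every }z.
\end{equation}

If $\beta$ were not constant, then for every $t$ in some interval, $z\mapsto h_z(t)$ would vanish on one non-empty open set and be positive on another. This contradicts \eqref{eq:equality}. So $\beta$ is constant, and likewise $\alpha$. Since $\theta>0$, the set $M\setminus E$ is unbounded, and $\beta=+\infty$. By continuity, \eqref{eq:equality} holds on all of $]\alpha,+\infty[\,\times\Sigma$, and \eqref{eq:deficit} yields $k_z=1+s_z/r_0$. Hence $s_z(t)$ and its derivative $w(\gamma_z(t))$ are independent of $z$.

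The function $f(\gamma_z(t))-f(z)$ is independent of $z$ as well. This is clear for $N=n$, follows from $w=e^{-2f/(n-1)}$ for $N=1$, and follows from the equality case of Lemma \ref{lem:concave} otherwise. By the same lemma, the Jacobi matrix along $\gamma_z$ is a scalar $j$, which is determined by $h_z=e^{f(z)-f\circ\gamma_z}j^{n-1}$. Thus $j$ depends only on $t$, the metric is $\d t^2+j(t)^2g_\Sigma$, and \eqref{eq:model} holds.

If $\alpha=-\infty$, the normal exponential map is a diffeomorphism of $\R\times\Sigma$ onto $M$, and $\Sigma$ is connected. Suppose $\alpha>-\infty$. By \eqref{eq:equality} for some $t<\alpha$, the function $\mathcal D_z$ has no jump at $\alpha$. Hence $j(t)\to0$ as $t\to\alpha$. It follows that $z\mapsto\gamma_z(\alpha)$ sends a component $\Sigma_1$ of $\Sigma$ to a single point $o$. The map $z\mapsto\dot\gamma_z(\alpha)$ from $\Sigma_1$ to the unit sphere of $T_oM$ is continuous and injective, so it is onto by invariance of domain. Therefore the geodesics $\gamma_z([\alpha,+\infty[)$ with $z\in\Sigma_1$ cover $M$. Hence $\Sigma=\Sigma_1$, and the image of $]\alpha,+\infty[\,\times\Sigma$ is $M\setminus\{o\}$.
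\end{proof}

\subsection{Substatic manifolds}

\begin{proof}[Proof of Corollary \ref{cor:substatic}]
Define $(M,g,f)$ by \eqref{eq:optical}, and take $N=1$ and $\eps=0$. Then $\Ric_f^1\geq0$ (see Subsection \ref{subsec:optical}). The metric $g$ is complete, because the end is $V$-complete and $V$ is at most a constant times the $\bar g$-distance from $\partial X$ near $\partial X$. We have
\[
c=\frac1{n-1},\qquad q=n,\qquad w=V^2,\qquad\m=V^{-1}\vol_{\bar g},\qquad\n=V\vol_{\bar g}.
\]
The set $E:=\Omega\setminus(\Sigma\cup H)$ is open in $M$. Its boundary is $\Sigma$, and $\m^+(E)=|\Sigma|$.

Let us show $\ar(E)\geq|H|$. For small $r>0$, let $K$ be the set of points of $\Omega$ at $\bar g$-distance at least $r$ from $H$. It is compact in $M$. Let $F\subset E\setminus K$ be open with $E\setminus F$ bounded. For small $\delta>0$, the function $\chi:=\min\{1,d(\cdot,F)/\delta\}$ vanishes near $H$ and equals $1$ at $\bar g$-distance $2r$ from $H$. Integrating along the $\bar g$-geodesics normal to $H$, we see
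\[
\delta^{-1}\m\left(\{d(\cdot,F)<\delta\}\setminus F\right)\geq\int_M|d\chi|_g\,\d\m=\int_M|d\chi|_{\bar g}\,\d\!\vol_{\bar g}\geq(1-O(r))\,|H|.
\]
The error term is independent of $F$ and $\delta$, so the claim follows as $r\to0$.

Lemma \ref{lem:AVR} below gives $\theta(M\setminus E)\geq|\Sp^{n-1}|\AVR$. If $\AVR>0$, then \eqref{eq:cor} follows from Theorem \ref{thm:main}. If $\AVR=0$, it follows from Proposition \ref{prop:zero}. Indeed, $d_f$ dominates the distance of $w^2g=V^2\bar g$, and the end is unbounded for this metric by $V$-completeness.

Suppose that $\AVR>0$ and equality holds in \eqref{eq:cor}. Then it holds in \eqref{eq:main}, and Theorem \ref{thm:rigid} applies. The set $M\setminus E=[0,+\infty[\,\times\Sigma$ has only one end, so $H=\partial X$. The function $V=\sqrt w$ depends only on $t$. Put $r:=r_0+\int_0^tV^2$, which tends to $+\infty$ with $t$ by $V$-completeness. Then \eqref{eq:model} reads $V(t)j(t)/V(0)=r/r_0$. Hence
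\[
\bar g=V^2\left(\d t^2+j^2g_\Sigma\right)=V^{-2}\d r^2+(r/r_0)^2\,\bar g_\Sigma,
\]
which is \eqref{eq:warped}.
\end{proof}

\section{Functional inequalities}

Talenti's symmetrization \cite{Ta} turns Theorem \ref{thm:main} into a Sobolev inequality (cf.\ \cite{BK} for $\eps=1$). Let $p\in\,]1,q[$ and $p^*:=pq/(q-p)$. We denote by $S_{p,q}$ the best constant, found by Bliss \cite{Bl}, in
\begin{equation}\label{eq:Bliss}
\left(\int_0^\infty|v|^{p^*}r^{q-1}\d r\right)^{1/p^*}\leq S_{p,q}\left(\int_0^\infty|v'|^pr^{q-1}\d r\right)^{1/p}
\end{equation}
for compactly supported Lipschitz functions $v$ on $[0,+\infty[$.

\begin{cor}
If $\Ric_f^N\geq0$ and $\theta:=\theta(M)>0$, then for all $u\in C_c^\infty(M)$,
\[
\left(\int_M|u|^{p^*}\d\n\right)^{1/p^*}\leq S_{p,q}\,\theta^{-1/q}\left(\int_M|\nabla u|^p\,w^{1-p}\,\d\m\right)^{1/p}.
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:main} for a small ball shows $\theta<+\infty$. For $0<t<\max|u|$, define $r(t)$ by $\n(\{|u|>t\})=\theta\,r(t)^q/q$. Let $t$ be a regular value of $|u|$, and let $\sigma_t$ be the area measure of $\{|u|=t\}$ multiplied by $e^{-f}$. By Theorem \ref{thm:main} and the coarea formula,
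\[
\int\d\sigma_t\geq\theta\,r^{q-1},\qquad\int\frac{w}{|\nabla u|}\,\d\sigma_t=\theta\,r^{q-1}|r'|.
\]
Thus $|r'|\geq\inf(w/|\nabla u|)>0$ almost everywhere, and the non-increasing generalized inverse $v$ of $r$ is Lipschitz. The H\"older inequality gives $\int(|\nabla u|/w)^{p-1}\d\sigma_t\geq\theta\,r^{q-1}|r'|^{1-p}$. Integrating in $t$, we obtain
\[
\int_M|\nabla u|^p\,w^{1-p}\,\d\m\geq\theta\int_0^\infty|v'|^pr^{q-1}\d r.
\]
Since $\int_M|u|^{p^*}\d\n=\theta\int_0^\infty v^{p^*}r^{q-1}\d r$, the assertion follows from \eqref{eq:Bliss}.
\end{proof}

\section{Appendix}

\subsection{Optical metrics}\label{subsec:optical}

For the reader's convenience, we check the observation of \cite{BF} used above. Put $\omega:=-\log V$, so that $g=e^{2\omega}\bar g$ and $f=(n-1)\omega$. With norms taken for $\bar g$, the conformal change formulas are
\begin{align*}
\Ric_g&=\Ric_{\bar g}-(n-2)\left(\bar\nabla^2\omega-d\omega\otimes d\omega\right)-\left(\bar\Delta\omega+(n-2)|d\omega|^2\right)\bar g,\\
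\nabla^2f&=(n-1)\left(\bar\nabla^2\omega-2\,d\omega\otimes d\omega+|d\omega|^2\bar g\right).
\end{align*}
Adding these to $df\otimes df/(n-1)=(n-1)\,d\omega\otimes d\omega$, we find
\[
\Ric_f^1=\Ric_{\bar g}+\bar\nabla^2\omega-d\omega\otimes d\omega+\left(|d\omega|^2-\bar\Delta\omega\right)\bar g
=\Ric_{\bar g}-\frac{\bar\nabla^2V}{V}+\frac{\bar\Delta V}{V}\,\bar g.
\]

\subsection{Asymptotic volume ratios}

\begin{lem}\label{lem:AVR}
In the setting of Corollary \ref{cor:substatic}, we have $\theta(M\setminus E)\geq|\Sp^{n-1}|\AVR$.
\end{lem}

\begin{proof}
Let $U$ be the region outside $\Sigma_0$. Since $U\cap E$ is bounded in $M$, it suffices to estimate $\theta(U)$. Let $\gamma_z$ be the outer normal geodesics of $\Sigma_0$, where $z$ runs over $\Sigma_0$, or over the unit sphere if $\Sigma_0$ is a point. Up to the cut locus, write $\m=h_z(t)\,\d t\,\d z$ and $s_z(t):=\int_0^tw\circ\gamma_z$. Then $h_z(t)\,\d z$ is the $\bar g$-area element in \eqref{eq:AVR}.

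If $\gamma_z$ never meets the cut locus, then $s_z(t)\to+\infty$ by $V$-completeness, and $\kappa(z):=\lim_{t\to\infty}h_z(t)/s_z(t)^{n-1}$ exists by Lemma \ref{lem:concave}. Otherwise we put $\kappa(z):=0$. The concave function $h_z^{1/(n-1)}$ lies below its initial tangent line, so $h_z/\eta^{n-1}$ is uniformly bounded. Dominated convergence gives
\[
|\Sp^{n-1}|\AVR=\int\kappa(z)\,\d z.
\]

Fix $o\in M$, and let $U_R:=\{y\in U\mid d_f(o,y)\leq R\}$. If $\kappa(z)>0$, then $d_f(\gamma_z(0),\gamma_z(t))=s_z(t)$, and uniformity implies $d_f(o,\gamma_z(t))/s_z(t)\to1$. Hence
\[
\varliminf_{R\to\infty}\frac n{R^n}\int\mathbf 1_{U_R}(\gamma_z(t))\,h_z(t)\,\d s_z(t)\geq\kappa(z).
\]
By Fatou's lemma, $\varliminf_{R\to\infty}nR^{-n}\n(U_R)\geq|\Sp^{n-1}|\AVR$. We can thus choose bounded Borel sets $Y_i\subset U_i$ with $\varliminf_{i\to\infty}n\,i^{-n}\n(Y_i)\geq|\Sp^{n-1}|\AVR$. For each $x\in M$ and $\delta>0$, uniformity shows that $d_f(x,\cdot)-(1+\delta)\,d_f(o,\cdot)$ is bounded above on $U$. So $(Y_i,(1+2\delta)i)$ is admissible, and $\theta(U)\geq(1+2\delta)^{-n}|\Sp^{n-1}|\AVR$. We conclude by letting $\delta\to0$.
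\end{proof}

\end{document}
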